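\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,thm-restate,xspace}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\vc}{\textsc{Vertex Cover}\xspace}
\newcommand{\vcp}{\mathsf{vc}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\title{A Short Proof of the $11/6$-Approximation\\ for Vertex Cover on String Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  We give a short proof that \textsc{Vertex Cover} can be approximated within a factor of $\frac{11}{6}$ in polynomial time on represented string graphs.
  This theorem is due to Bonnet and Rzążewski [SoCG~'25], who derive it from an 8-coloring of the string graphs of odd girth at least~13.
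  We reprove both results with the same constants.
  Their topological analysis of an odd cycle in an arrangement of strings is replaced by a few lines about intervals in a linear order.
  Planarity is used once, to order the edges around a single vertex.
\end{abstract}

\section{Introduction}\label{sec:intro}

A \emph{vertex cover} of a graph $G$ is a set of vertices meeting every edge, and the \vc problem asks for one of minimum size, denoted by $\vcp(G)$.
On general graphs the ratio~2 is easy to achieve, and Khot and Regev~\cite{KR08} showed that the unique games conjecture rules out every smaller constant.
This raises the question of which graph classes allow a better ratio.

A \emph{representation} of a graph $G$ consists of a planar graph $P$ and a non-empty connected set $S_v \subseteq V(P)$ for each $v \in V(G)$, such that distinct vertices $u,v$ are adjacent exactly when $S_u \cap S_v \neq \emptyset$.
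The graphs that have a representation are the \emph{string graphs}, better known as the intersection graphs of curves in the plane.
A ratio of $1.9999$ for this class was announced by Lokshtanov, Panolan, Saurabh, Xue, and Zehavi~\cite{LPSXZ24}.\footnote{Their argument uses a statement of Lee whose proof turned out to have a gap; see~\cite{BR25} for the gap and~\cite{DRSW26} for recent repairs.}
Bonnet and Rzążewski~\cite{BR25} then obtained the following.

\begin{restatable}{theorem}{thmmain}\label{thm:main}
There is a polynomial-time algorithm that takes a representation of a string graph~$G$ and returns a vertex cover of $G$ with at most $\frac{11}{6}\vcp(G)$ vertices.
\end{restatable}

Two classical techniques reduce this to a coloring problem.
Deleting short odd cycles~\cite{BE85,MS85} raises the \emph{odd girth}, that is, the minimum length of an odd cycle, to at least~13 at the price of a ratio~$11/6$.
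Rounding a half-integral solution~\cite{NT75} with the help of an 8-coloring~\cite{Hochbaum83} then gives the ratio $7/4$ on what is left.
All the difficulty is therefore in the next statement, also from~\cite{BR25}.

\begin{theorem}\label{thm:coloring}
There is a polynomial-time algorithm that takes a representation of a string graph~$G$ of odd girth at least~$13$ and returns a proper $8$-coloring of~$G$.
\end{theorem}

The purpose of this paper is to give a simpler proof of Theorem~\ref{thm:coloring}, and hence of Theorem~\ref{thm:main}.
We take three textbook facts for granted: the Jordan curve theorem, that a planar graph can be embedded in the plane in polynomial time, and that a minimum vertex cover of a bipartite graph can be found in polynomial time.

\paragraph{Outline of the proof of Theorem~\ref{thm:coloring}.}
It is enough to 4-color each layer $L_i$ of a breadth-first search (BFS) of~$G$.
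In $P$, we contract to a single vertex all the sets of the layers up to~$L_{i-2}$.
We extend the set of each $v \in L_i$ until it reaches this vertex, using a piece of the set of its parent.
Let $H$ be the intersection graph of the extended sets.
The order in which they arrive at the contracted vertex is a linear order on $V(H)$, and any two edges of $H$ whose endpoints alternate in this order are joined by an edge.

Now run a BFS of $H$ from its first vertex.
The order alone implies that a long induced cycle in a layer lies within distance~2 of one of its own edges.
Such a cycle is thus a sum, modulo~2, of closed walks of length at most~6.
A vertex of $H$ stands for two adjacent vertices of~$G$, so these walks become closed walks of length at most~12 in~$G$, and all of those are even.
Consequently, each layer of $H$ induces a bipartite subgraph of~$G$.

\paragraph{Relation to earlier proofs.}
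The closest work is that of Bonnet and Rzążewski~\cite{BR25}, which contains the only previous proof of Theorems~\ref{thm:main} and~\ref{thm:coloring} that we know of.
We keep their plan of two searches followed by a 2-coloring, and their use of pieces of the strings of~$L_{i-1}$.
We also keep their observation that a shortest path from the root to a layer can meet a separator close to that layer only in its last few steps.
Iterated BFS goes back at least to Klein, Plotkin, and Rao~\cite{KPR93}.
The property of the order that we use is a standard one for curves attached to the boundary of a disk; see~\cite{Sinden66,AJKS26}.
We borrow its name, the \emph{cross property}, from Chudnovsky, Scott, and Seymour~\cite[Section~12]{CSS21}, who state it for paths.
Building on McGuinness~\cite{McGuinness}, they combine it with a BFS in an argument that gives 80 colors when the odd girth is at least~9.

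What we change is the auxiliary graph and its analysis.
In~\cite{BR25}, the pieces of the strings of $L_{i-1}$ are vertices in their own right, and only they reach the boundary of a suitable disk.
To find a short separator, that proof needs a lemma on the faces of a represented cycle, a procedure that repeatedly reroutes the odd cycle, and a second procedure that shrinks a face.
Here each piece is merged with the vertex that it serves, so \emph{every} vertex of $H$ has a place in the order.
The separator is then a single edge of the cycle, found by comparing each vertex with the one three steps ahead (Lemma~\ref{lem:span}).
Merging does not preserve the parity of cycles, but edge weights keep track of it.

\paragraph{Further remarks.}
Like the algorithm of~\cite{BR25}, ours needs the representation, which serves to construct the ordered graph~$H$.
The decision version without a representation~\cite{BR25} is recovered at the end of Section~\ref{sec:vc}.
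We also note that Lemma~\ref{lem:even} with unit weights shows that outerstring graphs of odd girth at least~7 are 4-colorable.

\section{Definitions and lemmas on ordered graphs}\label{sec:ordered}

All graphs are finite and simple.
A set of vertices is \emph{connected} if it induces a connected subgraph.
For an edge $e=uv$, we write $N[e]$ for the set consisting of $u$, $v$, and their neighbors.
The \emph{length} of a walk is its number of edges, and if the edges have weights, its \emph{weight} is the sum of their weights; both count repetitions.
Recall that a closed walk of odd length contains an odd cycle.

An \emph{ordered graph} is a graph $H$ with a linear order $<$ on its vertices.
It has the \emph{cross property} if, whenever $a<b<c<d$ and $ac,bd \in E(H)$, some edge joins $\{a,c\}$ to $\{b,d\}$.
The \emph{span} of an edge $e=uv$ with $u<v$ is the interval $I(e) := \{z \in V(H) : u \leq z \leq v\}$.
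The \emph{root} of a connected component of $H$ is its smallest vertex.
A \emph{layer} of $H$ is the set of all vertices of one component that are at a given distance from its root.

\paragraph{From planarity to the cross property.}
The following lemma contains all the topology that we need.

\begin{lemma}\label{lem:order}
  Let $U$ be a non-empty connected set in a planar graph $P$.
  Let $(T_v)_{v \in L}$ be connected sets of $P-U$, each containing a vertex with a neighbor in~$U$, and let $H$ be their intersection graph, on vertex set~$L$.
  Then one can find in polynomial time an order on $L$ for which $H$ has the cross property.
\end{lemma}
\begin{proof}
  Contract $U$ to a vertex $\rho$, embed the resulting planar graph, and let $p_1,\ldots,p_m$ be the neighbors of $\rho$ in clockwise order.
  For each $v \in L$, choose $j(v)$ with $p_{j(v)} \in T_v$.
  Sort $L$ by $j(v)$, breaking ties arbitrarily.

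  Suppose that $a<b<c<d$ violate the cross property.
  Then $T_a \cup T_c$ and $T_b \cup T_d$ are disjoint connected sets, and in particular $j(a)<j(b)<j(c)<j(d)$.
  A path from $p_{j(a)}$ to $p_{j(c)}$ within $T_a \cup T_c$ forms a cycle with $\rho$.
  The edges $\rho p_{j(b)}$ and $\rho p_{j(d)}$ leave this cycle on opposite sides.
  But the connected set $T_b \cup T_d$ contains $p_{j(b)}$ and $p_{j(d)}$ and avoids the cycle, contradicting the Jordan curve theorem.
\end{proof}

\paragraph{Cycles in ordered graphs.}
In the rest of this section, $H$ is an ordered graph with the cross property.

\begin{observation}\label{obs:side}
  For every edge $e$ of $H$, a path that avoids $N[e]$ and meets $I(e)$ has all its vertices in~$I(e)$.
\end{observation}
\begin{proof}
  Otherwise the path has an edge $xy$ with $x \in I(e)$ and $y \notin I(e)$.
  The endpoints of $xy$ and of $e$ alternate, so the cross property puts $x$ or $y$ in~$N[e]$.
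\end{proof}

\begin{lemma}\label{lem:span}
  Every induced cycle $C$ of $H$ of length at least~$6$ has an edge $e$ such that $V(C) \subseteq N[e] \cup I(e)$.
\end{lemma}
\begin{proof}
  Write $C=v_1 \ldots v_\ell$, with indices modulo~$\ell$.
  The inequality $v_j<v_{j+3}$ holds when $v_j$ is the smallest vertex of $C$, and fails when it is the largest.
  Hence, for some~$j$,
  \[ v_j<v_{j+3} \qquad\text{and}\qquad v_{j+1}>v_{j+4}. \]
  The spans of $v_jv_{j+1}$ and $v_{j+3}v_{j+4}$ therefore intersect, as neither lies entirely before the other.
  So we can name these two edges $e$ and $f$ in such a way that $I(e)$ contains an endpoint of~$f$.
  Since $C$ is induced and $\ell \geq 6$, the graph $C-N[e]$ is a path containing~$f$.
  By Observation~\ref{obs:side}, this path lies in~$I(e)$.
\end{proof}

We deduce that the short closed walks of $H$ control the parity of every cycle in a layer.

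\begin{lemma}\label{lem:even}
  Let $\lambda$ assign integer weights to the edges of $H$, so that every closed walk of length at most~$6$ has even weight.
  Then every cycle contained in a layer of $H$ has even weight.
\end{lemma}
\begin{proof}
  Suppose that the layer at distance $k$ from a root $w$ contains a cycle of odd weight, and let $C$ be one of minimum length.
  It has length at least~7.
  It is also induced, because a chord would split it into two shorter cycles, one of which has odd weight.
  Let $e=uv$ be the edge given by Lemma~\ref{lem:span}.

  We claim that every $z \in V(C)$ has a walk $R_z$ of length at most~2 to $u$ or~$v$.
  This is clear if $z \in N[e]$, so let $z \in I(e)$, and take a shortest path from $w$ to~$z$.
  As $w$ is the smallest vertex of its component, it is either an endpoint of $e$ or outside~$I(e)$.
  In both cases the path contains a vertex $t \in N[e]$, in the second by Observation~\ref{obs:side}.
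  Since $u$ and $v$ are at distance $k$ from $w$, the vertex $t$ is at distance at least $k-1$ from~$w$.
  Thus $t$ is $z$ or its predecessor on the path, which proves the claim.

  Set $\pi(z) := \lambda(R_z)$ if $R_z$ ends at $u$, and $\pi(z) := \lambda(R_z)+\lambda(e)$ if it ends at~$v$.
  For an edge $yz$ of~$C$, form a closed walk from $yz$, $R_y$, and $R_z$, adding $e$ if $R_y$ and $R_z$ end at different vertices.
  Its length is at most $1+2+2+1=6$, so its weight is even.
  This means that
  \[ \lambda(yz) \equiv \pi(y)+\pi(z) \pmod 2. \]
  Summing over the edges of $C$ counts each $\pi(z)$ twice.
  Hence $\lambda(C)$ is even, a contradiction.
\end{proof}

\section{Eight colors suffice when the odd girth is at least 13}\label{sec:coloring}

We now prove Theorem~\ref{thm:coloring}.
Let $P$ and $(S_v)_{v \in V(G)}$ represent a graph $G$ of odd girth at least~13, so that every closed walk of length at most~12 in $G$ has even length.
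Treating the components one at a time, we assume that $G$ is connected.
Choose a vertex of $G$, and let $L_i$ consist of the vertices at distance $i$ from it.
Fix $i \geq 2$, and give each $v \in L_i$ a \emph{parent}~$v'$, which is any of its neighbors in~$L_{i-1}$.

\paragraph{Definition of the ordered graph $H_i$.}
Let $U$ be the union of the sets $S_x$ over all $x \in L_0 \cup \dots \cup L_{i-2}$.
It is connected in $P$, because $L_0 \cup \dots \cup L_{i-2}$ is connected in~$G$.
For $v \in L_i$, the set $S_v$ avoids $U$, whereas $S_{v'}$ meets~$U$.
Let $T_v$ be the vertex set of the component of $P[(S_v \cup S_{v'}) \setminus U]$ that contains~$S_v$.
Thus
\[ S_v \subseteq T_v \subseteq S_v \cup S_{v'}. \]
As $S_v \cup S_{v'}$ is connected and meets $U$, some vertex of $T_v$ has a neighbor in~$U$.
Let $H_i$ be the intersection graph of $(T_v)_{v \in L_i}$, ordered by Lemma~\ref{lem:order}.
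It has the cross property, and it contains $G[L_i]$ as a spanning subgraph.

\paragraph{Definition of the weights.}
Let $uv$ be an edge of $H_i$.
Since $T_u$ meets $T_v$, there are $x \in \{u,u'\}$ and $y \in \{v,v'\}$ that are equal or adjacent in~$G$.
Fix one such pair for each edge, taking $x=u$ and $y=v$ whenever $uv \in E(G)$, and set
\[ \lambda(uv) := [u \neq x]+[x \neq y]+[y \neq v], \]
where a bracket equals 1 if its condition holds, and 0 otherwise.
In other words, $\lambda(uv)$ is the length of the walk in $G$ that goes from $u$ to $v$ through $x$ and~$y$.
Every edge of $G[L_i]$ has weight~1.

\subsection{The layers of $H_i$ are bipartite in $G$}

\begin{lemma}\label{lem:bipartite}
  For every layer $M$ of $H_i$, the graph $G[M]$ is bipartite.
\end{lemma}
\begin{proof}
  An odd cycle of $G[M]$ would be a cycle of odd weight in $H_i[M]$.
  By Lemma~\ref{lem:even}, it is thus enough to show that every closed walk $W=v_1 \ldots v_m v_1$ of $H_i$ with $m \leq 6$ has even weight.

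  With indices modulo~$m$, let $x_j \in \{v_j,v'_j\}$ and $y_{j+1} \in \{v_{j+1},v'_{j+1}\}$ be the pair fixed for the edge $v_jv_{j+1}$.
  In the cyclic sequence $y_1,x_1,y_2,x_2,\ldots,y_m,x_m$, consecutive terms are equal or adjacent in~$G$.
  The sequence therefore traces a closed walk of $G$ of length
  \[ \sum_{j=1}^m \bigl([y_j \neq x_j]+[x_j \neq y_{j+1}]\bigr) \leq 2m \leq 12, \]
  and this length must be even.
  As $y_j$, $v_j$, and $x_j$ all lie in the two-element set $\{v_j,v'_j\}$, we have $[y_j \neq x_j] \equiv [y_j \neq v_j]+[v_j \neq x_j] \pmod 2$.
  So the displayed sum has the same parity as~$\lambda(W)$.
\end{proof}

\subsection{Computing the coloring}

For each $i \geq 2$ and each layer $M$ of $H_i$, take a proper coloring of $G[M]$ with colors 0 and~1, which exists by Lemma~\ref{lem:bipartite}.
If $v \in M$ has color $b$ and is at distance $k$ from its root in $H_i$, its final color is
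\[ (i \bmod 2,\ k \bmod 2,\ b) \in \{0,1\}^3. \]
For $i \in \{0,1\}$, the set $L_i$ is independent since $G$ has no triangle, and all its vertices get the color $(i,0,0)$.

Consider an edge of $G$.
If it joins $L_i$ to $L_{i+1}$ for some $i$, then its endpoints differ in the first coordinate.
Otherwise it lies within some $L_i$ with $i \geq 2$, and is an edge of~$H_i$.
Then its endpoints are either in consecutive layers of one component of $H_i$, and differ in the second coordinate, or in the same layer, and differ in the third.
The coloring is therefore proper.

There are at most $|V(G)|$ values of $i$ to handle.
For each of them we compute connected components in $P$, pairwise intersections, one planar embedding, and breadth-first searches.
This takes time polynomial in the size of the representation, and Theorem~\ref{thm:coloring} is proved.

\section{From the coloring to \textsc{Vertex Cover}}\label{sec:vc}

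It remains to carry out the classical reduction~\cite{NT75,Hochbaum83,BE85,MS85} mentioned in the introduction.
We follow the three phases of~\cite{BR25}, and include the details to keep the proof self-contained.

\thmmain*

\begin{proof}
  \textbf{Phase one.}
  Greedily find a maximal family of vertex-disjoint odd cycles of length at most~11, and let $X$ be the set of their vertices.
  The graph $G' := G-X$ has odd girth at least~13.

  \smallskip\noindent\textbf{Phase two.}
  Form the bipartite graph with two copies $v^1,v^2$ of each $v \in V(G')$, and with the edges $u^1v^2$ and $u^2v^1$ for each $uv \in E(G')$.
  Compute a minimum vertex cover $K$ of this graph.
  Let $Y$ be the set of vertices with both copies in $K$, and $Z$ the set of those with exactly one, so that $|K|=2|Y|+|Z|$.

  \smallskip\noindent\textbf{Phase three.}
  Apply Theorem~\ref{thm:coloring} to $G[Z]$, represented by $P$ and $(S_v)_{v \in Z}$.
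  Let $A$ be a largest color class, and return $Q := X \cup Y \cup (Z \setminus A)$.

  \smallskip\noindent\textbf{Analysis.}
  Each phase takes polynomial time.
  For every edge $uv$ of $G'$, the set $K$ contains at least two of $u^1,u^2,v^1,v^2$.
  So $uv$ has an endpoint in $Y$ or both endpoints in~$Z$.
  As $A$ is independent, $Q$ is a vertex cover of~$G$.

  Covering a cycle of length $2t+1$ takes $t+1$ vertices, and $\frac{t+1}{2t+1} \geq \frac{6}{11}$ for $t \leq 5$.
  Hence $\vcp(G) \geq \frac{6}{11}|X|+\vcp(G')$.
  Taking both copies of a minimum vertex cover of $G'$ shows that $|K| \leq 2\vcp(G')$.
  Therefore
  \[ \beta := \tfrac{6}{11}|X|+\tfrac12|K| \leq \vcp(G). \]
  Finally, $|A| \geq |Z|/8$ gives
  \[ |Q| \leq |X|+|Y|+\tfrac78|Z| \leq |X|+\tfrac78|K| \leq \tfrac{11}{6}\beta \leq \tfrac{11}{6}\vcp(G). \qedhere \]
\end{proof}

The number $\beta$ is computed in the first two phases, which do not look at the representation, and it satisfies $\beta \leq \vcp(G) \leq \frac{11}{6}\beta$ for every string graph~$G$.
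Testing whether $\beta \leq k$ thus separates the string graphs with $\vcp(G) \leq k$ from those with $\vcp(G) > 11k/6$, in time polynomial in~$|V(G)|$.
This is the decision version stated in~\cite{BR25}.

\end{document}
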